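\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Unirationality of del Pezzo surfaces of degree two]{Unirationality of del Pezzo surfaces \\ of degree two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M20, 14J26; Secondary 14G05, 14G17, 14J27}
\keywords{del Pezzo surface, unirationality, Halphen pencil, hyperflex}

\begin{abstract}
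It is an open problem whether every del Pezzo surface of degree two with a rational point is unirational.
Over an arbitrary field of characteristic $p\geq5$, we give an affirmative answer for all surfaces whose branch quartic has no involution, and for all diagonal surfaces.
The main case is that of a rational point over a hyperflex of the branch quartic.
There we construct a Halphen pencil of index $p$ with a rational multisection, and we prove that this multisection is not torsion.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Segre, Manin \cite{Manin} and Koll\'ar \cite{Kollar}, a del Pezzo surface of degree at least three over a field $k$ is unirational over $k$ as soon as it has a $k$-point.
Whether this remains true in degree two is a long-standing problem.
Manin \cite[Theorem 29.4]{Manin} treated points in general position.
Salgado, Testa and V\'arilly-Alvarado \cite[Corollary 3.3]{STV} showed that it suffices to have a $k$-point which lies neither on the ramification curve of the anticanonical map nor on four exceptional curves.
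The answer is also affirmative over finite fields \cite{STV,FvL} and, in characteristic different from two, for surfaces with a conic bundle structure \cite{KM}.

This paper deals with the points excluded in \cite{STV}.
The characteristic of $k$ is always different from two.
A del Pezzo surface of degree two is then a surface
\[
X=\{w^{2}=f(x,y,z)\}\subset\PP(1,1,1,2)
\]
whose \emph{branch quartic} $\Gamma=\{f=0\}\subset\PP^{2}$ is smooth.
Two kinds of points on the ramification curve $\{w=0\}\cong\Gamma$ play a special role.

\begin{definition}
Let $P\in X(k)$ lie on the ramification curve.
\begin{enumerate}
\item $P$ is a \emph{hyperflex} if the tangent line of $\Gamma$ at $P$ meets $\Gamma$ at $P$ with multiplicity four.
\item $P$ is a \emph{reflection point} if it is not a hyperflex and it is fixed by an element of order two in $\mathrm{PGL}_{3}(k)$ which preserves $\Gamma$.
\end{enumerate}
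\end{definition}

Our main result is the following.
The field need not be perfect, so global function fields are included.

\begin{theorem}
\label{theorem:main}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic $p\geq5$.
If $X$ has a $k$-point which is not a reflection point, then $X$ is unirational over $k$.
In particular, this holds if $X$ has a $k$-rational hyperflex.
\end{theorem}

This solves the problem in characteristic at least five for every surface without an extra involution.

\begin{corollary}
\label{corollary:noinvolution}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic $p\geq5$ whose branch quartic has no $k$-automorphism of order two.
Then $X$ is unirational over $k$ if and only if $X(k)\neq\emptyset$.
\end{corollary}

At the other extreme are the diagonal surfaces, whose arithmetic was studied by Kresch and Tschinkel \cite{KT}.
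They have many involutions and twelve geometric hyperflexes.
For them the answer is again complete.

\begin{corollary}
\label{corollary:diagonal}
Let $k$ be a field of characteristic $p\geq5$ and $a,b,c\in k^{*}$.
Then the surface $w^{2}=ax^{4}+by^{4}+cz^{4}$ is unirational over $k$ if and only if it has a $k$-point.
\end{corollary}

We do not solve the problem in full.
Reflection points on other surfaces are not covered, nor are hyperflexes in characteristics zero and three (see Remark \ref{remark:scope}).

By a theorem of \cite{STV}, it is enough to find one nonconstant morphism $\PP^{1}_{k}\to X$.
At a hyperflex $P$, we blow up $P$ and then a general $k$-point of the exceptional curve.
The resulting surface has an anticanonical curve of Kodaira type $\mathrm{IV}$.
Its normal bundle lies in an additive group, and so it has order $p$.
This gives a genus one fibration for which the last exceptional curve is a rational multisection of degree $p$.
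In Section \ref{section:halphen} we show that this multisection is not torsion, so that its translates are new rational curves.
Section \ref{section:proof} contains the proof of Theorem \ref{theorem:main}; the remaining points are handled there by Fermat's classical method for making a quartic polynomial a square.
Corollary \ref{corollary:diagonal} is proved in Section \ref{section:diagonal}.

The passage from a torsion normal bundle to a pencil goes back to Halphen, and the additive case in characteristic $p$ is discussed by Cantat and Dolgachev \cite{CD}.
The use of non-torsion multisections to produce rational curves is due to Bogomolov and Tschinkel \cite{BT}.
Torsion points on anticanonical curves also appear in the work of Salgado and van Luijk \cite{SvL} on del Pezzo surfaces of degree one.

\section{Halphen pencils at a hyperflex}
\label{section:halphen}

In this section $k$ is an infinite field of characteristic $p\geq5$ and $P\in X(k)$ is a hyperflex.
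Choose coordinates in which $P$ lies over $(1:0:0)$ and the tangent line is $z=0$.
Then $f(x,y,0)=ay^{4}$ with $a\neq0$, and the coefficient of $x^{3}z$ is nonzero.
After scaling $z$ and translating $x$ by a linear form in $y$ and $z$, the chart $z=1$ is given by
\begin{equation}
\label{equation:weierstrass}
w^{2}=x^{3}+A(t)x+B(t),\qquad \deg A\leq2,\quad B(t)=at^{4}+\cdots,
\end{equation}
where $t=y/z$.

Over $\bar k$, the anticanonical curve $\{z=0\}$ is the union of the two exceptional curves $L_{\pm}=\{z=0,\ w=\pm\sqrt a\,y^{2}\}$.
They meet only at $P$, where they are simply tangent.
Let $X_{1}\to X$ be the blowup of $P$ and $E$ its exceptional curve.
In the chart $x=1$, the functions $y,w$ are local coordinates at $P$, and $w^{2}-ay^{4}=zu$ with $u(P)=1$.
Hence $\tau=w/(xy)$ restricts to a coordinate on $E$.
Near a point of $E$ with $\tau\neq0,\infty$, the function $\xi=xz/y^{2}$ is regular and restricts to $\tau^{2}$ on $E$, and $s=z/y$ is a local equation of $E$.
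The affine coordinates in \eqref{equation:weierstrass} are
\begin{equation}
\label{equation:expansion}
t=s^{-1},\qquad x=\xi s^{-2},\qquad w=\tau\xi s^{-3}.
\end{equation}

For $c\in k^{*}$, let $Q\in E$ be the point $\tau=c$.
Let $Y\to X_{1}$ be the blowup of $Q$, with exceptional curve $M\cong\PP^{1}_{k}$.
Strict transforms are denoted by the same letters as the original curves.
The divisor
\[
F=E+L_{+}+L_{-}\in|-K_{Y}|
\]
is defined over $k$.
Geometrically it consists of three $(-2)$-curves which meet pairwise transversally at one point.
Thus it is of Kodaira type $\mathrm{IV}$.
We have $F\cdot M=1$, and $F$ maps isomorphically onto an anticanonical curve $F_{1}\subset X_{1}$ which does not depend on $c$.

Recall that the group $\Pic^{0}(F)$ of line bundles of degree zero on each component is isomorphic to $(\bar k,+)$, and that distinct smooth points of $F$ on $E$ define nonisomorphic line bundles.
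In the proofs of this section we work over $\bar k$.
The first lemma is standard (cf.\ \cite[\S2]{CD}).

\begin{lemma}
\label{lemma:pencil}
We have $h^{0}(Y,F)=1$.
The linear system $|pF|$ defines a relatively minimal fibration $\pi:Y\to\PP^{1}$ over $k$ such that $\pi^{*}(\infty)=pF$.
Its generic fiber is a smooth curve of genus one.
\end{lemma}

\begin{proof}
The pencil $|-K_{X_{1}}|$ is given by the function $s$, which is regular at $Q$.
So only one of its members passes through $Q$, and $h^{0}(Y,F)=1$.
Set $N=\cO_{F}(F)\in\Pic^{0}(F)$ and consider the exact sequences
\[
0\to\cO_{Y}((i-1)F)\to\cO_{Y}(iF)\to N^{i}\to0.
\]
Since $H^{1}(Y,\cO_{Y})=0$, the case $i=1$ shows that $N$ is nontrivial.
Hence $N$ has order $p$.
A nontrivial element of $\Pic^{0}(F)$ has no sections and has Euler characteristic zero.
By induction, $h^{0}(Y,iF)=1$ and $h^{1}(Y,iF)=0$ for $0\leq i<p$.
The case $i=p$ now shows that $|pF|$ is a pencil without base points.

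The base of its Stein factorization is a rational curve.
This curve has degree one over $\PP^{1}$, because $h^{0}(Y,pF)=2$.
Every component of a fiber has degree zero with respect to $K_{Y}=-F$.
So $\pi$ is relatively minimal and its generic fiber has arithmetic genus one.
This fiber is smooth since $p\geq5$ \cite{Tate}.
\end{proof}

The next two lemmas require $Q$ to be general.

\begin{lemma}
\label{lemma:integral}
For all but finitely many $c$, every geometric fiber of $\pi$ other than $pF$ is integral.
\end{lemma}

\begin{proof}
A reducible fiber other than $pF$ contains a $(-2)$-curve $C$ disjoint from $F$.
The orthogonal complement of $E$ in $\Pic Y$ is $\Pic X\oplus\Z F$.
So $C\sim r+mF$ with $r\in\Pic X$ and $m\in\Z$.
From $C\cdot F=F^{2}=0$ we get $r\cdot K_{X}=0$ and $r^{2}=-2$, which leaves finitely many possibilities for $r$.
Since $\cO_{F}(C)$ is trivial,
\[
\cO_{F_{1}}(r)\cong N^{-m},\qquad\text{where}\quad N=\cO_{F_{1}}(F_{1})\otimes\cO_{F_{1}}(-Q).
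\]
If $p\nmid m$, then $N$, and hence $Q$, is determined by $r$ and by $m$ modulo $p$.
We exclude these finitely many points $Q$.

If $p\mid m$, then $\cO_{F_{1}}(r)$ is trivial.
As $-K_{X}$ is ample, none of the classes $r$, $-r$ and $K_{X_{1}}-r$ is effective on $X_{1}$.
Riemann--Roch gives $H^{1}(X_{1},r)=0$, and Serre duality gives $H^{2}(X_{1},r-F_{1})=0$.
Therefore $H^{1}(F_{1},\cO_{F_{1}}(r))=0$, which contradicts $H^{1}(F_{1},\cO_{F_{1}})\neq0$.

Finally, the multiplicity of a fiber divides $M\cdot pF=p$.
If $pF'$ is a fiber, then $F'\sim F$ because $\Pic Y$ is torsion-free.
Thus $F'=F$ by Lemma \ref{lemma:pencil}.
\end{proof}

The map $\pi|_{M}$ has degree $p$ and is totally ramified over $\infty$.
If it were inseparable, the multisection $M$ would be torsion.
We rule this out by a computation at $Q$.

\begin{lemma}
\label{lemma:separable}
For all but at most two values of $c$, the map $\pi|_{M}:M\to\PP^{1}$ is separable.
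\end{lemma}

\begin{proof}
Say that a rational function $g$ on $X_{1}$ has \emph{order at most $m$} if $s^{m}g$ is regular at $Q$.
In this case put $\sigma_{m}(g)=(s^{m}g)|_{E}$, which is a rational function of $\tau$.
We use two observations.
\begin{enumerate}
\item[(i)] If $g$ has order at most $m\geq0$ and vanishes along $M$, then $s^{m}g$ lies in the $(m+1)$-th power of the maximal ideal at $Q$.
So $\sigma_{m}(g)$ vanishes to order at least $m+1$ at $\tau=c$.
\item[(ii)] The coordinate ring $R$ of \eqref{equation:weierstrass} has the basis $t^{i}x^{j}$, $t^{i}x^{j}w$ $(i,j\geq0)$.
By \eqref{equation:expansion}, these elements have orders $i+2j$ and $i+2j+3$, with leading coefficients $\tau^{2j}$ and $\tau^{2j+3}$.
Hence a nonzero $g\in R$ has some exact order $m\geq0$, and $\sigma_{m}(g)$ is a nonzero polynomial of degree at most $m$ \emph{without linear term}.
\end{enumerate}

The function $\zeta=(\tau-c)/s=w/x-ct$ restricts to a coordinate on the affine line $M\setminus F$.
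Regard $\pi$ as an element of $R$.
Its restriction to $M$ is a polynomial of degree $p$ in $\zeta$.
Suppose that this polynomial is inseparable.
After an affine change of coordinate on $\PP^{1}$, the function $\pi-\zeta^{p}$ vanishes along $M$.

Let $H_{i}(t)$ be the coefficient of $x^{p-i}$ in $(x^{3}+Ax+B)^{(p-1)/2}$.
Since
\[
\zeta^{p}=wx^{-p}(x^{3}+Ax+B)^{(p-1)/2}-c^{p}t^{p},
\]
we can write
\[
\pi-\zeta^{p}=g-\rho,\qquad g\in R,\qquad\rho=\sum_{i=1}^{p}H_{i}(t)\,wx^{-i}.
\]
Give $x$ and $t$ the weights $4$ and $3$.
The part of $x^{3}+Ax+B$ of highest weight is $x^{3}+at^{4}$, and therefore
\begin{equation}
\label{equation:degree}
3\deg H_{i}+4(p-i)\leq6(p-1).
\end{equation}
It follows that the $i$-th term of $\rho$ has order $3-2i+\deg H_{i}\leq(2p+3-2i)/3$.
Put $n=\lfloor(2p+1)/3\rfloor$, so that $3\leq n<p-1$.
Then $\rho$ has order at most $n$, and the terms with $i\geq3$ have order less than $n$.
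Consequently
\[
\sigma_{n}(\rho)=h_{1}\tau+h_{2}\tau^{-1}
\]
with constants $h_{1},h_{2}$ independent of $c$.
Take $i\in\{1,2\}$ with $i\equiv p\pmod 3$.
For this $i$ we have $(2p+3-2i)/3=n$, and equality holds in \eqref{equation:degree}, with
\[
h_{i}=\binom{(p-1)/2}{(p-i)/3}a^{(p+2i-3)/6}\neq0.
\]
Thus $(h_{1},h_{2})\neq(0,0)$.

If $g$ had exact order $m>n$, then $\sigma_{m}(g-\rho)=\sigma_{m}(g)$, and (i) would contradict (ii).
So $g$ has order at most $n$.
The polynomial
\[
\tau\sigma_{n}(\rho-g)=h_{2}+h_{1}\tau^{2}-\tau\sigma_{n}(g)
\]
has degree at most $n+1$ and constant term $h_{2}$.
By (i) it vanishes to order at least $n+1$ at $c$, so it equals $h_{2}(1-\tau/c)^{n+1}$.
By (ii) its coefficient of $\tau^{2}$ is $h_{1}$.
We conclude that
\[
h_{1}c^{2}=\binom{n+1}{2}h_{2}.
\]
The binomial coefficient is nonzero in $k$, because $n+1<p$.
Hence this equation has at most two solutions $c\in k^{*}$.
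\end{proof}

From now on, fix $c\in k^{*}$ for which the conclusions of Lemmas \ref{lemma:integral} and \ref{lemma:separable} hold.
Let $K=\bar k(\PP^{1})$, and let $J$ be the Jacobian of the generic fiber of $\pi$.
The curve $M$ cuts out on this fiber $p$ distinct conjugate points $x_{1},\ldots,x_{p}$, defined over the separable closure $K^{s}$.

\begin{proposition}
\label{proposition:nontorsion}
At least one of the differences $x_{i}-x_{j}\in J(K^{s})$ has infinite order.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:integral}, the singular fibers other than $pF$ are of type $\mathrm{I}_{1}$ or $\mathrm{II}$.
Let $\nu_{1}$ and $\nu_{2}$ be their numbers.
Since $p\geq5$, the wild inertia groups act trivially on the prime-to-$p$ torsion of $J$.
So the Euler number of $Y$ is the sum of those of the singular fibers \cite[Proposition 5.1.6]{CoD}.
As $e(Y)=12$ and $e(F)=4$, this gives
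\begin{equation}
\label{equation:euler}
\nu_{1}+2\nu_{2}=8.
\end{equation}
We also recall that, over an algebraically closed residue field, a genus one curve with reduction of type $mT$ has a Jacobian with reduction of type $T$ \cite[Theorem 6.6]{LLR}.
Thus $J$ has type $\mathrm{IV}$ at $\infty$ and the same types as $\pi$ elsewhere.

Suppose that all the differences are torsion.
We first show that their orders are powers of $p$.
The inertia group at $\infty$ permutes the points $x_{i}$ transitively.
Hence some element $\gamma$ of the wild inertia group acts on them as a $p$-cycle.
Put $d=\gamma x_{1}-x_{1}$, and let $d'$ be the prime-to-$p$ component of $d$.
We have $\gamma d'=d'$ and $\sum_{i=0}^{p-1}\gamma^{i}d=0$.
So $pd'=0$, and therefore $d'=0$.
Every difference $x_{i}-x_{j}$ is a sum of points $\gamma^{l}d$, which proves the claim.

As $d\neq0$, the group $J(K^{s})$ contains a point of order $p$.
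The quotient by the subgroup which it generates is an \'etale isogeny $J\to J'$ over $K^{s}$ whose dual is purely inseparable of degree $p$.
Hence $j(J)=j(J')^{p}$ lies in $(K^{s})^{p}\cap K=K^{p}$.
In particular $j(J)$ has no simple pole.
So $\nu_{1}=0$, and $\nu_{2}=4$ by \eqref{equation:euler}.
Now $j(J)$ has no pole at all and vanishes at the places of type $\mathrm{II}$.
Thus $j(J)=0$.

It follows that $J$ has an equation $v^{2}=u^{3}+\beta$ with $\beta\in K^{*}$, and $J$ becomes constant over $K(\beta^{1/6})$.
The torsion points of a constant elliptic curve are constant.
So the Galois group of $K$ acts on the torsion points of $J$ through the Kummer character of $\beta$, with values in the automorphism group $\mu_{6}$.
At a place of type $\mathrm{II}$ the valuation of $\beta$ is congruent to $1$ modulo $6$.
Hence some element of the inertia group at this place acts as $-1$ on all torsion points.
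It fixes at most one of the $x_{i}$, since their differences have odd order.
Therefore $M$ has at most $(p+1)/2$ points over this place.

Each of the four places of type $\mathrm{II}$ thus contributes at least $(p-1)/2$ to the degree of the ramification divisor of $\pi|_{M}$, and $\infty$ contributes at least $p-1$.
The total is at least $3(p-1)$.
But this degree is $2p-2$ by the Riemann--Hurwitz formula, a contradiction.
\end{proof}

\begin{corollary}
\label{corollary:curve}
There exists a nonconstant $k$-morphism $\PP^{1}_{k}\to X$.
\end{corollary}

\begin{proof}
Let $C$ be the generic fiber of $\pi$, now regarded as a curve over $k(\PP^{1})$.
The curve $M$ defines a divisor $D$ of degree $p$ on $C$ and a tautological point $x_{1}\in C(k(M))$.
Consider the class $\theta=[px_{1}-D]$, which is a $k(M)$-point of the Jacobian of $C$.
If $\theta$ were torsion, then so would be its conjugates $[px_{i}-D]$, and hence all the points $p(x_{i}-x_{j})$.
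This is excluded by Proposition \ref{proposition:nontorsion}.

Thus the points $x_{1}+m\theta\in C(k(M))$ $(m\in\Z)$ are distinct.
They define $k$-morphisms $M\to Y$ over $\PP^{1}$, and at most $p$ of these have image $M$.
The image of any other one is different from $M$ and from $E$, since $E$ lies in a fiber of $\pi$.
So this image is not contracted by $Y\to X$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

We use the following two known results.

\begin{theorem}[{\cite[Theorem 3.2]{STV} for (1); \cite{STV,FvL} for (2)}]
\label{theorem:known}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic different from two.
\begin{enumerate}
\item If there is a nonconstant $k$-morphism $\PP^{1}_{k}\to X$, then $X$ is unirational over $k$.
\item If $k$ is finite, then $X$ is unirational over $k$.
\end{enumerate}
\end{theorem}

For a quartic polynomial $g=\sum_{i=0}^{4}a_{i}T^{i}$, set
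\[
\delta(g)=a_{3}^{3}-4a_{4}a_{3}a_{2}+8a_{4}^{2}a_{1}.
\]
This expression is invariant under translations of $T$.
It vanishes exactly when $g$ becomes an even polynomial after such a translation.
We need Fermat's method in the following form.

\begin{lemma}
\label{lemma:fermat}
Let $g=\sum_{i=0}^{4}a_{i}(\lambda)T^{i}\in k[\lambda,T]$ satisfy $\deg a_{4}=1$ and $\delta(g)\neq0$.
Then the equation $W^{2}=g(\lambda,T)$ has a solution in a rational function field $k(\mu)$ with $\lambda$ nonconstant.
If $a_{4}$ does not divide $a_{3}$, this solution has $T\neq0$.
\end{lemma}

\begin{proof}
Define $\lambda\in k[\mu]$ by $a_{4}(\lambda)=\mu^{2}$, and put
\[
W=\mu T^{2}+\frac{a_{3}}{2\mu}T+\frac{4a_{4}a_{2}-a_{3}^{2}}{8\mu^{3}}.
\]
Then
\[
g-W^{2}=\frac{\delta(g)}{8a_{4}^{2}}\,T+a_{0}-\frac{(4a_{4}a_{2}-a_{3}^{2})^{2}}{64a_{4}^{3}},
\]
and we take for $T$ the root of this linear polynomial.
If $a_{4}\nmid a_{3}$, its constant term has a pole at $\mu=0$, and so it is nonzero.
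\end{proof}

\begin{proposition}
\label{proposition:other}
Let $k$ be an infinite field of characteristic different from two.
If $P\in X(k)$ is neither a hyperflex nor a reflection point, then there exists a nonconstant $k$-morphism $\PP^{1}_{k}\to X$.
\end{proposition}

\begin{proof}
We may assume that $P$ lies over $(1:0:0)$.
Below, $q_{i}$ denotes a binary form of degree $i$ in $y,z$, and also the polynomial $q_{i}(t,1)$.

Suppose first that $P$ is not on the ramification curve.
After scaling $w$ and translating $x$, the equation of $X$ is
\[
w^{2}=(x^{2}+q_{2})^{2}+xq_{3}+q_{4}.
\]
If $q_{3}\neq0$, then $x=-q_{4}/q_{3}$, $w=x^{2}+q_{2}$ is the required curve, as in \cite{STV}.
Let $q_{3}=0$.
Since $\Gamma$ is smooth, $q_{4}$ has four distinct roots in $\PP^{1}(\bar k)$.
Only finitely many points are fixed by a nontrivial automorphism of $\PP^{1}$ which preserves the set of these roots.
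Choose $y,z$ so that $z=0$ is neither such a point nor a root.
Then $\deg q_{4}(t)=4$ and $\delta(q_{4})\neq0$.
In the chart $z=1$, the substitution $w=x^{2}+q_{2}+\lambda$ gives
\[
(2\lambda x)^{2}=2\lambda\bigl(q_{4}(t)-2\lambda q_{2}(t)-\lambda^{2}\bigr).
\]
The value of $\delta$ on the second factor is nonzero at $\lambda=0$.
Hence Lemma \ref{lemma:fermat} applies to the right-hand side.
It yields a $k(\mu)$-point of $X$ on which the function $\lambda$ is nonconstant.

Suppose next that $P$ is on the ramification curve, and let $z=0$ be the tangent line.
After scaling $z$, the equation is
\[
w^{2}=x^{3}z+x^{2}q_{2}+xq_{3}+q_{4}.
\]
Put $b=q_{2}(1,0)$.
If $b=0$, then $q_{3}(1,0)\neq0$ because $P$ is not a hyperflex.
In this case the curve $z=0$, $y=1$ is parametrized by $w$.

Let $b\neq0$.
Translating $x$ by a linear form $\ell(y,z)$ replaces $q_{3}$ by $q_{3}+2q_{2}\ell+3\ell^{2}z$ and preserves $b$.
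So we can arrange that $q_{3}(t)=d_{1}t+d_{0}$.
After translating $t$, we also have $q_{2}(t)=bt^{2}+b_{0}$.
Write $q_{4}-q_{2}q_{3}=\sum_{i=0}^{4}e_{i}t^{i}$.
In the chart $z=1$, the substitution $x=\lambda-q_{2}(t)$ gives
\[
w^{2}=g(\lambda,t):=\lambda(\lambda-q_{2})^{2}+\lambda q_{3}+q_{4}-q_{2}q_{3}.
\]
The coefficients of $t^{4}$, $t^{3}$ and $t$ in $g$ are $b^{2}\lambda+e_{4}$, $e_{3}$ and $d_{1}\lambda+e_{1}$.
Assume that $\delta(g)=0$.
Evaluation at $\lambda=-e_{4}/b^{2}$ gives $e_{3}=0$, and then $d_{1}=e_{1}=0$.
Thus $q_{2},q_{3},q_{4}$ are even in $y$.
The involution $y\mapsto-y$ then preserves $\Gamma$ and fixes $P$, contrary to our hypothesis.
Hence $\delta(g)\neq0$, and Lemma \ref{lemma:fermat} gives the required curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Theorem \ref{theorem:known} (2), we may assume that $k$ is infinite.
Let $P\in X(k)$ be a point which is not a reflection point.
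We obtain a nonconstant morphism $\PP^{1}_{k}\to X$ from Corollary \ref{corollary:curve} if $P$ is a hyperflex, and from Proposition \ref{proposition:other} otherwise.
Theorem \ref{theorem:known} (1) completes the proof.
\end{proof}

\begin{remark}
\label{remark:scope}
Proposition \ref{proposition:other} is also valid in characteristics zero and three.
In those characteristics the problem is thereby reduced to surfaces all of whose rational points are hyperflexes or reflection points.
The construction of Section \ref{section:halphen} does not extend to characteristic zero: there $N$ has infinite order, and $h^{0}(Y,iF)=1$ for all $i\geq0$.
\end{remark}

The missing hyperflex case in characteristic zero has a very explicit form.

\begin{question}
Is every smooth surface of the form \eqref{equation:weierstrass} over a field of characteristic zero unirational?
\end{question}

\section{Proof of Corollary \ref{corollary:diagonal}}
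\label{section:diagonal}

A diagonal surface can have reflection points.
It turns out that these occur only on the quadratic twists of a single surface, where Lemma \ref{lemma:fermat} can be applied to a different pencil.

\begin{proof}[Proof of Corollary \ref{corollary:diagonal}]
A unirational projective variety has a rational point by the Lang--Nishimura lemma.
Conversely, let $P\in X(k)$.
By Theorem \ref{theorem:main}, we may assume that $P$ is a reflection point.
The points of $\Gamma$ on the coordinate lines are hyperflexes.
So after scaling the coordinates, $P$ lies over $(1:1:1)$, and $a+b+c=0$.

The Hessian of $f$ is a nonzero multiple of $(xyz)^{2}$.
Hence every projective transformation preserving $\Gamma$ is given by a monomial matrix.
If it has order two and fixes $(1:1:1)$, it is a transposition of two coordinates, say of $x$ and $z$.
Then $a=c$, and
\[
f=a(x^{4}-2y^{4}+z^{4}).
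\]
Introduce affine coordinates $u,v$ on $\PP^{2}$ by $(x,y,z)=(2+u+v,\ 1+u+v,\ v-u)$.
The equation of $X$ becomes
\[
w^{2}=2a\bigl(7+12(u+v)+6(u+v)^{2}-4uv(u^{2}+v^{2})\bigr).
\]
Substituting $u=T$ and $v=\lambda/T$, we obtain
\[
(Tw)^{2}=2a\bigl((6-4\lambda)T^{4}+12T^{3}+(7+12\lambda)T^{2}+12\lambda T+\lambda^{2}(6-4\lambda)\bigr).
\]
Here $a_{4}$ has degree one in $\lambda$, and $a_{3}=24a$ is a nonzero constant.
At the zero of $a_{4}$, the value of $\delta$ is $a_{3}^{3}\neq0$.
Lemma \ref{lemma:fermat} therefore gives a solution in $k(\mu)$ with $T\neq0$ and with $\lambda=uv$ nonconstant.
This is a nonconstant morphism $\PP^{1}_{k}\to X$, and $X$ is unirational by Theorem \ref{theorem:known} (1).
\end{proof}

In characteristic at least five, the following is all that remains of the problem.

\begin{question}
Is every del Pezzo surface of degree two with a reflection point unirational?
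\end{question}

\end{document}
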